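\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Five holomorphic vertex operator algebras]{A short construction of five holomorphic vertex operator algebras of central charge $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the existence of holomorphic vertex operator algebras of central charge $24$ with weight one Lie algebras $D_{7,3}A_{3,1}G_{2,1}$, $E_{7,3}A_{5,1}$, $A_{8,3}A_{2,1}^2$, $A_{5,6}C_{2,3}A_{1,2}$ and $D_{6,5}A_{1,1}^2$.
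Each is a cyclic orbifold of a Niemeier lattice vertex operator algebra, and its Lie algebra is recognized from one connected Dynkin diagram, at most two nodes of which come from a twisted module.
The proof uses no orbifold dimension formula, no part of Schellekens' classification and no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

Schellekens \cite{Sc93} listed $71$ candidates for the weight one Lie algebra of a holomorphic vertex operator algebra (VOA) of central charge $24$.
Lam and Shimakura \cite[Theorem 1.1]{LS16a} realized three of them, namely $D_{7,3}A_{3,1}G_{2,1}$, $E_{7,3}A_{5,1}$ and $A_{8,3}A_{2,1}^2$.
They also realized $A_{5,6}C_{2,3}A_{1,2}$ and $D_{6,5}A_{1,1}^2$, assuming the existence of suitable VOAs with Lie algebras $C_{5,3}G_{2,2}A_{1,1}$ and $A_{4,5}^2$, respectively.
Their proof consists of five $\Z_2$-orbifold constructions, the first of which starts from Miyamoto's $\Z_3$-orbifold \cite{Mi13}.
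It relies on tables of modules over affine VOAs and on a dimension formula obtained from modular functions.

The two assumptions were confirmed by van Ekeren, M\"oller and Scheithauer \cite{EMS20}, who established the orbifold construction for all finite cyclic groups.
Three uniform constructions of the $70$ cases with non-zero Lie algebra are now available.
That of H\"ohn \cite{Ho17}, completed by Lam \cite{La20}, requires the module categories of orbifolds of coinvariant sublattices of the Leech lattice.
M\"oller and Scheithauer \cite{MS23} use orbifolds of the Leech lattice VOA and identify them by a dimension formula, Schellekens' list and Kac's theory of automorphisms of finite order.
H\"ohn and M\"oller \cite{HM22} use orbifolds of Niemeier lattice VOAs by ``short'' automorphisms.
Their treatment draws on the dimension formula, on Schellekens' list and on a classification of these automorphisms done partly by computer.

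The purpose of this article is to prove the theorem of Lam and Shimakura by a few calculations of inner products.
We prove it in the following form, which contains all three parts of \cite[Theorem 1.1]{LS16a} with the two assumptions removed (see Theorems \ref{Thm:prime} and \ref{Thm:six}).

\begin{theorem}\label{Thm:main}
Each of
\[
D_{7,3}A_{3,1}G_{2,1},\quad E_{7,3}A_{5,1},\quad A_{8,3}A_{2,1}^2,\quad A_{5,6}C_{2,3}A_{1,2},\quad D_{6,5}A_{1,1}^2
\]
is the weight one Lie algebra of a strongly regular, holomorphic VOA of central charge $24$.
\end{theorem}

Each VOA is obtained by one $\Z_n$-orbifold construction from the VOA of a Niemeier lattice $N$, as recorded in Table \ref{T:Lie}.

\begin{table}[ht]
\caption{The five constructions}\label{T:Lie}
\begin{tabular}{|c|c|c|c|c|}
\hline
Root lattice of $N$ & Order $n$ & Lie rank $\ell$ & Diagram $Y$ & Lie algebra\\ \hline\hline
$E_6^4$ & $3$ & $12$ & $E_7$ & $E_{7,3}A_{5,1}$\\ \hline
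$D_6^4$ & $3$ & $12$ & $D_7$ & $D_{7,3}A_{3,1}G_{2,1}$\\ \hline
$A_6^4$ & $3$ & $12$ & $A_8$ & $A_{8,3}A_{2,1}^2$\\ \hline
$A_4^6$ & $5$ & $8$ & $D_6$ & $D_{6,5}A_{1,1}^2$\\ \hline
$A_5^4D_4$ & $6$ & $8$ & $A_5$ & $A_{5,6}C_{2,3}A_{1,2}$\\ \hline
\end{tabular}
\end{table}

Let us describe the argument.
We take a diagram automorphism $\nu$ of $N$ of order $n$ and a $\nu$-fixed vector $h\in N/n$ of norm $2/n$, and form the orbifold by the product of a lift of $\nu$ and the inner automorphism associated to $h$.
Two kinds of roots of the new Lie algebra are visible at once: averages of roots of $N$ over $\nu$, and the vector $h$ together with its translates of the same norm.
A few of these form a connected Dynkin diagram $Y$.
For instance, the $3$-cycle on $E_6^4$ produces a diagram $E_6$, and $-h$ extends it to $E_7$.
The main point is that nothing else has to be computed.
By an identity of Dong and Mason, the diagram $Y$, the norm of its roots and the Lie rank already force the whole Lie algebra (Proposition \ref{Prop:rigid}).
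So we never determine the fixed-point Lie subalgebra or the dimension of a twisted sector.

The closest earlier work is \cite{HM22}.
The automorphisms below are short in the sense of that article, so the orbifolds themselves are not new.
Explicit automorphisms of this kind, including ones built on the $3$-cycles of $E_6^4$ and $A_6^4$, are also tabulated in \cite{La23}.
The device of shifting a twisted module by a vector of norm $2/n$ and reading off roots comes from \cite[\S 10.1]{LS16a} and \cite{LS16b}, where all twisted sectors are computed.
The Dong--Mason identity is used in \cite{LS16a} as well, together with the dimension formula and the fixed-point subalgebra.
Our contribution is the reduction to a single diagram, and the resulting proof by hand.

Besides the standard description of the Niemeier lattices, we rely on the general facts stated in Section 2.
The deepest is the cyclic orbifold theorem of \cite{EMS20}, which is also the basis of \cite{MS23,HM22}.
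It supplies a VOA structure but does not identify the Lie algebra.
We use neither the classification nor the examples in \cite{EMS20}, and no result proved in \cite{LS16a}.

The article is arranged as follows.
Section 2 collects the quoted results.
In Section 3 we produce roots of the orbifold, and in Section 4 we show that the diagram $Y$ determines the Lie algebra.
Sections 5 and 6 exhibit $Y$ for $n=3,5$ and for $n=6$, respectively.

\medskip
\begin{center}
{\bf Notations}\\[1mm]
\begin{small}
\begin{tabular}{ll}
$(\cdot|\cdot)$ & the bilinear form of a lattice; the norm of $x$ is $(x|x)$.\\
$\langle\cdot|\cdot\rangle$ & the form on $V_1$ defined by $a_{(1)}b=\langle a|b\rangle\mathbf{1}$.\\
$\alpha_i$, $\Lambda_i$, $\theta$ & simple roots, fundamental weights (Bourbaki's numbering), highest root.\\
$h^\vee$ & the dual Coxeter number.\\
$\sigma_h$ & the inner automorphism $\exp(-2\pi\sqrt{-1}h_{(0)})$.\\
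$V[g]$ & the irreducible $g$-twisted module of a holomorphic VOA $V$.\\
$X_{m,k}$ & a simple ideal of $V_1$ of type $X_m$ and level $k$.
\end{tabular}
\end{small}
\end{center}

\section{Preliminary}

In this section, we state the general results that we need.
All VOAs are over $\C$.

\subsection{Weight one Lie algebras}
We call a VOA \emph{strongly regular} if it is rational, $C_2$-cofinite, self-dual and of CFT-type.
A rational VOA is \emph{holomorphic} if its only irreducible module is itself; it is then simple.

\begin{proposition}[{\cite[(1.1) and Theorem 3]{DM04}, \cite[Theorem 1.1]{DM06}}]\label{Prop:DM}
Let $V$ be a strongly regular, holomorphic VOA of central charge $24$ with $V_1$ non-abelian.
Then $V_1$ is semisimple, the level $k$ of each simple ideal is a positive integer, and
\[
\frac{h^\vee}{k}=\frac{\dim V_1-24}{24}.
\]
\end{proposition}

We identify a Cartan subalgebra of $V_1$ with its dual by $\langle\cdot|\cdot\rangle$.
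With this convention, the long roots of a simple ideal of level $k$ have norm $2/k$.

\subsection{Cyclic orbifold construction}
Let $V$ be a strongly regular, holomorphic VOA and let $g$ be an automorphism of finite order $n$.
The module $V[g]$ exists and is unique, and its $L(0)$-weights are congruent modulo $\frac1n\Z$ (\cite{DLM00}).
If one of them is an integer, then $g$ is of type $0$ in the terminology of \cite{EMS20}.

\begin{theorem}[{\cite[Section 5]{EMS20}}]\label{Thm:EMS}
Assume that all $L(0)$-weights of $V[g^i]$ are positive for $0<i<n$, and that $V[g]$ has an integral $L(0)$-weight.
Then there is a $\Z_n$-graded, strongly regular, holomorphic VOA $\tilde V=\bigoplus_{i\in\Z_n}\tilde V^i$ with the same conformal vector as $V$ such that $\tilde V^0=V^g$, each $\tilde V^i$ is an irreducible $V^g$-submodule of $V[g^i]$, and $\tilde V^1$ is the subspace of $V[g]$ with integral $L(0)$-weights.
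\end{theorem}

\subsection{Lattice VOAs and twisted modules}
Let $N$ be a Niemeier lattice whose roots span $\Fh=\C\otimes_\Z N$, and fix a set $\Delta$ of $24$ simple roots.
The lattice VOA $V_N$ is strongly regular and holomorphic of central charge $24$.
Its weight one space is $\Fh\oplus\bigoplus_{(\alpha|\alpha)=2}\C e^\alpha$, and $\langle\cdot|\cdot\rangle=(\cdot|\cdot)$ on $\Fh$.

Let $\nu$ be an isometry of $N$ of order $n$ which permutes $\Delta$.
Let $\pi=\frac1n\sum_{i=0}^{n-1}\nu^i$ be the orthogonal projection onto the fixed space $\Fh^\nu$, and set
\[
\rho(\nu)=\frac1{24}\sum_t\Bigl(t-\frac1t\Bigr),
\]
where $t$ runs over the lengths of the cycles of $\nu$ on $\Delta$, with multiplicity.
Note that $\rho(\nu)>0$ if $\nu\ne1$.

A lift $\hat\nu$ of $\nu$ to the double cover $\{\pm e^\alpha\mid\alpha\in N\}$, and hence to $V_N$, is \emph{standard} if it fixes $e^\alpha$ for all $\alpha\in N^\nu$.
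Standard lifts exist (\cite[Section 5]{Le85}).
They have order $n$ if $n$ is odd, or if $n$ is even and $(\alpha|\nu^{n/2}\alpha)\in2\Z$ for all $\alpha\in N$ (\cite[Lemma 12.1]{Bo92}).
The twisted modules constructed in \cite{Le85,DL96}, shifted by Li's $\Delta$-operator \cite[Proposition 5.4]{Li96}, have the following properties (see also \cite[\S 3.1]{MS23}).

\begin{proposition}\label{Prop:twist}
Let $\hat\nu$ be a standard lift and let $h\in\Q\otimes_\Z N^\nu$.
All $L(0)$-weights of $V_N[\hat\nu\sigma_h]$ are at least $\rho(\nu)$.
For each $\lambda\in h+\pi(N)$, this module contains a non-zero vector of weight $\lambda$ for $\Fh^\nu$ and of $L(0)$-weight $\rho(\nu)+(\lambda|\lambda)/2$.
\end{proposition}

\section{Roots of the $\Z_n$-orbifold construction}

In this section, we construct the orbifolds and find some of their roots.
We keep the notation of \S 2.3 and make the following assumptions on $\nu$ and on a vector $v$.
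\begin{enumerate}[({A}1)]
\item The cycle type of $\nu$ on $\Delta$ is $1^63^6$, $1^45^4$ or $1^22^23^26^2$.
In the last case, $(\alpha|\nu^3\alpha)\in2\Z$ for all $\alpha\in N$.
\item $v\in N^\nu$, $(v|v)=2n$, and $(v|x)=1$ for some $x\in N^\nu$.
\end{enumerate}
The three cycle types have $n=3,5,6$ and $\dim\Fh^\nu=12,8,8$, respectively.
In each case $\rho(\nu)=1-1/n$, and a standard lift $\hat\nu$ has order $n$.
The next lemma is well known; we include the proof.

\begin{lemma}\label{Lem:lift}
For $0<i<n$, the lift $\hat\nu^i$ of $\nu^i$ is standard.
\end{lemma}
\begin{proof}
For $\alpha\in N^{\nu^i}$ write $\hat\nu^i(e^\alpha)=\chi(\alpha)e^\alpha$.
Then $\chi\colon N^{\nu^i}\to\{\pm1\}$ is a $\nu$-invariant character which is trivial on $N^\nu$.
If $i$ is odd, then $\chi(\alpha)=\chi(\alpha)^i=\chi(\alpha+\nu\alpha+\dots+\nu^{i-1}\alpha)=1$.
If $i$ is even, then $\hat\nu^i$ has odd order, so again $\chi=1$.
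\end{proof}

\begin{proposition}\label{Prop:roots}
Assume {\rm (A1)} and {\rm (A2)}, and set $h=v/n$.
There is a strongly regular, holomorphic VOA $\tilde V$ of central charge $24$ such that $\FH=\Fh^\nu$ is a Cartan subalgebra of $\tilde V_1$, the forms $\langle\cdot|\cdot\rangle$ and $(\cdot|\cdot)$ agree on $\FH$, and the following vectors are roots of $\tilde V_1$:
\begin{enumerate}[{\rm (1)}]
\item $\pi(\alpha)$, for each root $\alpha$ of $N$ whose $\nu$-orbit has length $n$;
\item each vector of norm $2/n$ in $h+\pi(N)$, in particular $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
The automorphisms $\hat\nu$ and $\sigma_h$ commute, and $\sigma_h^n=\sigma_v=1$.
Hence $g=\hat\nu\sigma_h$ has order $n$, and $g^i=\hat\nu^i\sigma_{ih}$.
By Lemma \ref{Lem:lift} and Proposition \ref{Prop:twist}, the $L(0)$-weights of $V_N[g^i]$ are at least $\rho(\nu^i)>0$ for $0<i<n$.
Moreover, each $\lambda$ as in (2) is the $\FH$-weight of a non-zero vector in $V_N[g]$ of $L(0)$-weight $(1-1/n)+1/n=1$.
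So Theorem \ref{Thm:EMS} provides $\tilde V$, and these vectors lie in $\tilde V_1$.
For $\alpha$ as in (1), the sum $\sum_{i=0}^{n-1}g^i(e^\alpha)$ is a non-zero vector in $(V_N^g)_1$ of $\FH$-weight $\pi(\alpha)$.

The two forms agree on $\FH$ because $\FH\subset V_N^g$.
It remains to prove that $\FH$ acts semisimply on $\tilde V_1$ and is its own centralizer.
In a simple VOA, $Y(a,z)b\ne0$ for all non-zero $a,b$ (\cite[Proposition 11.9]{DL93}).
Since $\tilde V^1$ has a vector of weight $h$, it follows by induction that $\tilde V^i$ has a non-zero vector of weight $ih$.
This vector generates $\tilde V^i$ over $V_N^g$, whose weights lie in $\pi(N)$.
Thus $\tilde V^i$ is a sum of weight spaces, with weights in $ih+\pi(N)$.
The inner product of such a weight with the vector $x$ of (A2) lies in $i/n+\Z$, so the weight $0$ occurs only in $\tilde V^0=V_N^g$.
Finally, $\pi(\alpha)\neq0$ for every root $\alpha$ of $N$, since $\nu$ preserves the positive roots.
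Hence the centralizer of $\FH$ in $\tilde V_1$ is $\Fh\cap V_N^g=\FH$.
\end{proof}

\section{Identification of the Lie algebra from one diagram}

In this section, we prove that very little information about $V_1$ suffices to determine it.

\begin{proposition}\label{Prop:rigid}
Let $(n,\ell,Y)$ be taken from a row of Table \ref{T:Lie}, and let $V$ be a strongly regular, holomorphic VOA of central charge $24$.
Assume that $V_1$ has rank $\ell$ and has a set of roots whose Gram matrix is $1/n$ times the Cartan matrix of type $Y$.
Then $V_1$ has the type given in the last column of that row.
\end{proposition}
\begin{proof}
By Proposition \ref{Prop:DM}, $V_1$ is semisimple.
The given roots generate a root subsystem of type $Y$, which belongs to one simple ideal $\Fa$.
Write $V_1=\Fa\oplus\Fb$.
Let $m$, $k$ and $h^\vee$ be the rank, the level and the dual Coxeter number of $\Fa$, and set $r=h^\vee/k$.
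Since $\Fb$ is semisimple of rank $\ell-m$, Proposition \ref{Prop:DM} gives
\begin{equation}\label{Eq:b}
\dim\Fb=24(r+1)-\dim\Fa\ \ge\ 3(\ell-m).
\end{equation}
It also shows that the dual Coxeter number of every simple ideal of $\Fb$ is an integral multiple of $r$.

\smallskip\noindent
\textbf{Step 1: $Y$ consists of long roots, so $k=n$.}
Suppose not.
As $Y$ is irreducible of rank at least $5$, the type of $\Fa$ is $C_m$, whose short roots form $D_m$ and have norm $1/k$.
Then $n=2k$, so $(n,\ell,Y)=(6,8,A_5)$ and $k=3$.
Also $m\ge6$, because $A_5\not\subset D_5$.
Now \eqref{Eq:b} reads $32+7m-2m^2\ge3(8-m)$, which is false for $m\ge6$.

\smallskip\noindent
\textbf{Step 2: $\Fa$ has type $Y$.}
Every simple Lie algebra satisfies $\dim\Fa\ge m(h^\vee+1)$ and $h^\vee\ge m+1$.
Substituting the first inequality in \eqref{Eq:b}, we get
\[
\Bigl(m-\frac{24}n\Bigr)(h^\vee-2)\ \le\ 24-3\ell+\frac{48}n .
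\]
For $n=3,5,6$, the right-hand side is $4$, $48/5$, $8$.
If $m\ge9,7,6$, respectively, then the left-hand side is at least $8$, $66/5$, $10$.
Hence $m\le8,6,5$, respectively.
The root systems of such rank which properly contain $Y$, with $Y$ among the long roots, leave only the following alternatives for $\Fa$:
\[
\begin{array}{c|ccccc}
\Fa & B_{6,5} & B_{7,3} & D_{8,3} & E_{8,3} & B_{8,3}\\ \hline
r & 11/5 & 13/3 & 14/3 & 10 & 5
\end{array}
\]
In each of these cases $\Fb$ is non-zero of rank at most $5$, so its simple ideals have dual Coxeter number at most $9$.
This excludes the first four.
For $B_{8,3}$ we have $\dim\Fb=144-136<12$, contrary to \eqref{Eq:b}.

\smallskip\noindent
\textbf{Step 3: the type of $\Fb$.}
We now know $r$, and \eqref{Eq:b} gives $\dim\Fb$.
The fourth column below lists, with their dimensions, all simple Lie algebras of dimension at most $\dim\Fb$ whose dual Coxeter number is a multiple of $r$.
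\[
\begin{array}{c|c|c|l|c}
\Fa & r & \dim\Fb & \text{possible simple ideals of }\Fb & \Fb\\ \hline
E_{7,3} & 6 & 35 & D_4\ (28),\ A_5\ (35) & A_{5,1}\\
D_{7,3} & 4 & 29 & G_2\ (14),\ A_3\ (15),\ C_3\ (21) & A_{3,1}G_{2,1}\\
A_{8,3} & 3 & 16 & A_2\ (8),\ C_2\ (10) & A_{2,1}^2\\
D_{6,5} & 2 & 6 & A_1\ (3) & A_{1,1}^2\\
A_{5,6} & 1 & 13 & A_1\ (3),\ A_2\ (8),\ C_2\ (10) & C_{2,3}A_{1,2}
\end{array}
\]
In every row, $\dim\Fb$ is a sum of the listed dimensions in exactly one way.
The level of each ideal is its dual Coxeter number divided by $r$.
This gives the last column.
\end{proof}

\section{Holomorphic VOAs of central charge $24$ with Lie algebras $E_{7,3}A_{5,1}$, $D_{7,3}A_{3,1}G_{2,1}$, $A_{8,3}A_{2,1}^2$ and $D_{6,5}A_{1,1}^2$}

In this section, we treat the first four rows of Table \ref{T:Lie} together.

\subsection{Lattices and automorphisms}
We describe Niemeier lattices by the glue codes in \cite[Chapter 16, Table 16.1]{CS99}, where parentheses stand for all cyclic shifts of the enclosed digits.
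For $D_6$ we have $\Lambda_1=e_1\in[2]$.
For $E_6$ and $A_m$ we may take $\Lambda_1\in[1]$, since a glue code is closed under negation.
We realize $A_m^*$ as the set of orthogonal projections $\bar y$ of vectors $y\in\Z^{m+1}$ onto the hyperplane of coordinate sum $0$.
Thus $\Lambda_1=\bar e_1$, the class of $\bar y$ is $[\sum y_i]$, and $(\bar y|\bar z)=y\cdot z-(\sum y_i)(\sum z_i)/(m+1)$.

Let $X$, $n$, $u$ and $x$ be as in Table \ref{T:data}, and let $N$ be the Niemeier lattice with root lattice $X^{n+1}$.
Let $\nu$ permute the last $n$ copies of $X$ cyclically, and set
\[
v=(u,\Lambda_1,\dots,\Lambda_1).
\]

\begin{table}[ht]
\caption{Data for $n=3$ and $n=5$}\label{T:data}
\renewcommand{\arraystretch}{1.25}
\begin{small}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$X$ & $n$ & Glue generators & $u$ & $(u|u)$ & $(\Lambda_1|\Lambda_1)$ & $x$\\ \hline\hline
$E_6$ & $3$ & $[1(012)]$ & $\theta$ & $2$ & $4/3$ & $\alpha_2$\\ \hline
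$D_6$ & $3$ & even permutations of $[0123]$ & $e_1+e_2+e_3$ & $3$ & $1$ & $e_3-e_4$\\ \hline
$A_6$ & $3$ & $[1(216)]$ & $\overline{(1,0,0,0,-1,-1,-1)}$ & $24/7$ & $6/7$ & $e_1-e_2$\\ \hline
$A_4$ & $5$ & $[1(01441)]$ & $(2,-1,-1,0,0)$ & $6$ & $4/5$ & $e_4-e_3$\\ \hline
\end{tabular}
\end{small}
\end{table}

\begin{lemma}\label{Lem:prime}
The pair $(\nu,v)$ satisfies {\rm (A1)} and {\rm (A2)}.
\end{lemma}
\begin{proof}
The map $\nu$ permutes the glue generators, so it preserves $N$.
Its cycle type on $\Delta$ is $1^63^6$ or $1^45^4$.
The vector $v$ is fixed by $\nu$, and it lies in $N$ because its class is, respectively,
\begin{align*}
[0111]&=[1120]-[1012],\\
[2222]&=[0123]+[2301],\\
[5111]&=4\bigl([1216]+[1162]+[1621]\bigr),\\
[011111]&=[141014]+[144101]-[110144]-[114410].
\end{align*}
By Table \ref{T:data}, $(v|v)=(u|u)+n(\Lambda_1|\Lambda_1)=2n$.
The root $x$, placed in the first copy of $X$, is fixed by $\nu$ and has $(v|x)=(u|x)=1$.
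\end{proof}

\subsection{Identification of the Lie algebra: Cases $n=3$ and $n=5$}
For $a,b\in\Q\otimes_\Z X$, write $[a;b]=\frac1n(a,b,\dots,b)$.
Then $h=[u;\Lambda_1]$, and
\begin{equation}\label{Eq:prime}
\pi(a,b_1,\dots,b_n)=[na;\,b_1+\dots+b_n],\qquad
n\bigl([a;b]\,\big|\,[a';b']\bigr)=\tfrac1n(a|a')+(b|b').
\end{equation}

\begin{theorem}\label{Thm:prime}
For $X=E_6$, $D_6$, $A_6$, $A_4$, the VOA $\tilde V$ of Proposition \ref{Prop:roots} has weight one Lie algebra $E_{7,3}A_{5,1}$, $D_{7,3}A_{3,1}G_{2,1}$, $A_{8,3}A_{2,1}^2$, $D_{6,5}A_{1,1}^2$, respectively.
\end{theorem}
\begin{proof}
The rank of $\tilde V_1$ is $12$ for $n=3$ and $8$ for $n=5$.
By Proposition \ref{Prop:rigid}, it suffices to find the diagram $Y$.
By Proposition \ref{Prop:roots}, the vectors $\beta_i=[0;\alpha_i]$ and $h$ are roots of $\tilde V_1$, and by \eqref{Eq:prime},
\[
n(\beta_i|\beta_j)=(\alpha_i|\alpha_j),\qquad n(h|\beta_i)=\delta_{i,1},\qquad n(h|h)=2.
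\]
So the $\beta_i$ form the diagram of $X$, and the root $-h$ is a new node joined to the first one.
For $X=E_6$ and $X=D_6$, this is the required diagram $E_7$ or $D_7$.

For $X=A_6$ and $X=A_4$, we need one more node.
Set $j=6$ and $j=1$, respectively, and
\[
h'=[u-n\Lambda_1;\,\Lambda_j].
\]
The last $n$ digits of the glue word $[1216]$ (resp.\ $[101441]$) add up to $2$ (resp.\ $0$), which is the class of $\Lambda_1-\Lambda_j$.
Hence this coset of the root lattice contains a vector $\gamma=(\Lambda_1,b_1,\dots,b_n)$ with $b_1+\dots+b_n=\Lambda_1-\Lambda_j$, and $h'=h-\pi(\gamma)$.
We have $(u|\Lambda_1)=9/7$ (resp.\ $2$), $(\Lambda_1|\Lambda_j)=1/7$ (resp.\ $4/5$) and $(\Lambda_j|\Lambda_j)=(\Lambda_1|\Lambda_1)$.
Therefore
\begin{align*}
n(h'|h')&=2-2(u|\Lambda_1)+n(\Lambda_1|\Lambda_1)=2,\\
n(h|h')&=\tfrac1n(u|u)-(u|\Lambda_1)+(\Lambda_1|\Lambda_j)=0,\qquad n(h'|\beta_i)=\delta_{i,j}.
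\end{align*}
Thus $-h'$ is a root, and it is joined only to the $j$-th node.
For $X=A_6$, the two new nodes are attached to opposite ends of the diagram, and we obtain $A_8$.
For $X=A_4$, they are attached to the same end, and we obtain $D_6$.
\end{proof}

\section{Holomorphic VOA of central charge $24$ with Lie algebra $A_{5,6}C_{2,3}A_{1,2}$}

In this section, we apply the same method to the last row of Table \ref{T:Lie}.

\subsection{Lattice and automorphism}
Let $N$ be the Niemeier lattice with root lattice $A_5^4D_4$.
Its glue code is generated by the words $[2(024)0]$, of order $3$, and the words $[33001]$, $[30302]$, $[30033]$, of order $2$.
Let $\varepsilon$ act trivially on $D_4$, and on each copy of $A_5$ by the diagram automorphism
\[
(y_1,\dots,y_6)\mapsto-(y_6,\dots,y_1).
\]
Let $\tau$ permute the last three copies of $A_5$ cyclically and act on $D_4$ by a diagram automorphism of order $3$, in such a way that $[33001]\mapsto[30302]\mapsto[30033]$.
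Then $\varepsilon$ negates and $\tau$ permutes the glue generators.
So they are commuting isometries of $N$, and we set $\nu=\tau\varepsilon$.

For $a\in\Q^3$, put $\tilde a=\frac12(a_1,a_2,a_3,-a_3,-a_2,-a_1)\in\Q\otimes_\Z A_5$.
For $a,b\in\Q^3$ and a $\tau$-fixed vector $d\in\Q\otimes_\Z D_4$, write $[a;b;d]=\frac16(\tilde a,\tilde b,\tilde b,\tilde b,d)$.
This vector is fixed by $\nu$, and
\begin{equation}\label{Eq:six}
6\bigl([a;b;d]\,\big|\,[a';b';d']\bigr)=\tfrac1{12}\,a\cdot a'+\tfrac14\,b\cdot b'+\tfrac16(d|d').
\end{equation}
Let $\theta$ be the highest root of $D_4$, and set
\[
h=[(3,1,1);\,(1,1,1);\,\theta],\qquad v=6h.
\]

\begin{lemma}\label{Lem:six}
The pair $(\nu,v)$ satisfies {\rm (A1)} and {\rm (A2)}.
\end{lemma}
\begin{proof}
The cycle types of $\nu$ on the simple roots of the first $A_5$, of the other three copies, and of $D_4$ are $1^12^2$, $3^16^2$ and $1^13^1$.
We have $\nu^3=\varepsilon$, and the map $\alpha\mapsto(\alpha|\varepsilon\alpha)\bmod 2$ is additive on $N$.
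It vanishes on each simple root, which $\varepsilon$ either fixes or sends to an orthogonal root.
It also vanishes on $\varepsilon$-fixed vectors, and the three glue generators of order $2$ have such representatives because $\varepsilon$ fixes $\Lambda_3\in[3]$.
These vectors span a sublattice of odd index in $N$, so (A1) holds.

The class of $v$ is $[33330]$, the sum of the three generators of order $2$; hence $v\in N^\nu$.
By \eqref{Eq:six}, $6(h|h)=\frac{11}{12}+\frac34+\frac13=2$, that is, $(v|v)=12$.
For $x$ we take the central simple root of $D_4$, for which $(v|x)=(\theta|x)=1$.
\end{proof}

\subsection{Identification of the Lie algebra: Case $n=6$}

\begin{theorem}\label{Thm:six}
For this pair $(\nu,v)$, the VOA $\tilde V$ of Proposition \ref{Prop:roots} has weight one Lie algebra $A_{5,6}C_{2,3}A_{1,2}$.
\end{theorem}
\begin{proof}
The rank of $\tilde V_1$ is $8$.
The roots $e_2-e_4$, $e_1-e_2$, $e_2-e_3$ of the second copy of $A_5$ have $\nu$-orbits of length $6$.
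So their projections
\[
\beta_1=[0;(0,2,2);0],\qquad \beta_2=[0;(2,-2,0);0],\qquad \beta_3=[0;(0,2,-2);0]
\]
are roots of $\tilde V_1$.
Let $w$ be half the difference of two outer simple roots of $D_4$.
The three possible pairs give the three non-zero classes of $D_4^*/D_4$, so we may assume $w\in[1]$.
Then
\[
\gamma=\bigl(\tfrac12(1,1,-1,-1,1,-1),\ \tfrac12(1,-1,1,-1,-1,1),\ 0,\ 0,\ w\bigr)
\]
has class $[33001]$ and belongs to $N$.
Since the average of $w$ over $\tau$ is $0$, we find $\pi(\gamma)=[(6,0,0);(0,0,2);0]$.
By \eqref{Eq:six}, the vector
\[
h'=h-\pi(\gamma)=[(-3,1,1);\,(1,1,-1);\,\theta]
\]
has norm $2/6$, so it is a root as well.
Again by \eqref{Eq:six}, $6(h|h')=-\frac7{12}+\frac14+\frac13=0$ and
\[
6(h|\beta_i)=\delta_{i,1},\quad 6(h'|\beta_i)=\delta_{i,3},\quad 6(\beta_i|\beta_j)=2\delta_{i,j}-\delta_{|i-j|,1}.
\]
Hence the Gram matrix of $-h,\beta_1,\beta_2,\beta_3,-h'$ is $1/6$ times the Cartan matrix of type $A_5$, and Proposition \ref{Prop:rigid} applies.
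\end{proof}

Theorems \ref{Thm:prime} and \ref{Thm:six} together prove Theorem \ref{Thm:main}.

\end{document}
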